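\documentclass{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\hv}{h^{\vee}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fus}{\operatorname{Fus}_k(\mathfrak{g})}
\DeclareMathOperator{\qdim}{qdim}

\begin{document}
\title{Demazure operators and $Q$-systems in the WZW fusion ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Lee's theorem that Kirillov--Reshetikhin modules of
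classical type yield a positive solution of the level $k$ restricted
$Q$-system in the WZW fusion ring, and of the conjecture of Kirillov and
Kuniba--Nakanishi--Suzuki in these types. The earlier case-by-case
cancellations are replaced by the self-adjointness of Demazure operators.
The method also proves Lee's positivity and periodicity conjecture in types
$A,B,C,D$ and $E$.
\end{abstract}
\maketitle

\section{Introduction}
Fix a complex simple Lie algebra $\g$ and a level $k\ge1$. Write $Q^{(a)}_m$
for the $\g$-character of the Kirillov--Reshetikhin (KR) module of highest
weight $m\omega_a$. Kirillov \cite{Kir} built the arguments of his
dilogarithm identities from the numbers
$\cD^{(a)}_m=Q^{(a)}_m(\rho/(k+\hv))$, which he expected to be positive for
$0\le m\le t_ak$ and zero for $m=t_ak+1$. Kuniba, Nakanishi and Suzuki
\cite[Conjecture 14.2]{KNS} also predicted symmetry, unimodality and a longer
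string of zeros.

Type $A$ is elementary. Type $D$ was settled by Lee \cite{LeeD}, and type
$E_6$, with partial results for $E_7$ and $E_8$, by Gleitz \cite{Gl}. In
\cite{Lee}, Lee passed to the images $Z^{(a)}_m$ of the characters
$Q^{(a)}_m$ in the fusion ring $\Fus$. His main theorem says that, in
classical types, the elements $Z^{(a)}_m$ with $m\le t_ak/2$ and their mirror
images fit together into a positive solution of the level $k$ restricted
$Q$-system. From this he deduced the numerical conjectures in these types. To
match the two halves he cancels irreducible characters by hand, in cases that
depend on the type, the vertex and the parity of $k$. The boundary values and
the string of zeros need further checks for each root system. His
conjectural description of all the $Z^{(a)}_m$ is recorded as open in
\cite{LLP}, and we know of no other proof of his theorem.

Our proof starts from the known fact that $Q^{(a)}_m$ is an affine Demazure
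character (Theorem \ref{thm:dem}). This fact involves neither $k$ nor the
fusion ring, and it takes the place of the decomposition formulas quoted in
\cite{Lee}. The map to $\Fus$ is an antisymmetrization over the affine Weyl
group, and Demazure operators are self-adjoint for it. Moving them from one
factor to the other gives
\[
Z^{(a)}_m=J_a\,\bigl(Z^{(a)}_{t_ak-m}\bigr)^*\qquad\text{for all }m\in\Z,
\]
where $J_a$ is an invertible basis element. The two halves therefore agree
everywhere, and there is nothing to glue. The string of zeros is the mirror
image of a vanishing at negative $m$, which comes from a norm inequality.

In this way we obtain Lee's theorem (Theorem \ref{thm:main}), his theorem on
complex solutions without its non-vanishing hypothesis (Theorem
\ref{thm:complex}), and the numerical conjectures (Corollary \ref{cor:KNS}).
No result of \cite{Lee} or \cite{LeeD} is assumed. Two short complements
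give Lee's whole conjecture in types $A$--$E$, and with it the numerical
conjectures for $E_7$ and $E_8$. We do not treat $F_4$ and $G_2$.

Section \ref{sec:bg} states the results that we quote. Section \ref{sec:sym}
proves the symmetry and the vanishing. Sections \ref{sec:fus} and
\ref{sec:C} deduce the theorems on restricted $Q$-systems, and Section
\ref{sec:more} contains the complements.

\section{Notation and background}\label{sec:bg}
\subsection{Notation}
From now on $\g$ has type $A,B,C,D$ or $E$.
\begin{itemize}
\item $I$ is the set of vertices of the Dynkin diagram, and
$\hat I=I\cup\{0\}$. The symbols $\alpha_a,\omega_a,\rho,\hv,P,P_+,Q^\vee,W,w_0$
have their usual meanings, and $\chi_\lambda$ is the irreducible character of
highest weight $\lambda\in P_+$.
\item $\theta$ is the highest root, $(\theta|\theta)=2$, $\alpha_0=-\theta$
and $C_{ab}=(\alpha_a^\vee|\alpha_b)$.
\item $t_a=2/(\alpha_a|\alpha_a)\in\{1,2\}$ and $c_a=(\omega_a|\theta)$, so
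that $\theta=\sum_at_ac_a\alpha_a$. The weights $t_a\omega_a$ span the
coweight lattice $P^\vee\subseteq P$.
\item $\hat P=P\oplus\Z\La_0$ is the affine weight lattice modulo the null
root. It has the basis $\La_0$, $\La_a=\omega_a+c_a\La_0$ $(a\in I)$, and we
write $\mu=\sum_{i\in\hat I}\mu_i\La_i$.
\item $\hat P^n=P+n\La_0$ is the set of weights of level $n$, and
$\hat P^n_+$ is the subset of dominant ones.
\item $\widehat W=W\ltimes Q^\vee$ is generated by the reflections
$s_i\mu=\mu-\mu_i\alpha_i$, $i\in\hat I$. The translation $T_\lambda$ acts on
$\hat P^n$ by adding $n\lambda$.
\item $\widetilde W=W\ltimes P^\vee=\widehat W\rtimes O$, where $O$ is a group
of automorphisms of the extended Dynkin diagram. In level zero,
$\widetilde W$ acts through $W$.
\item $\hat\rho=\sum_{i\in\hat I}\La_i=\rho+\hv\La_0$ and
$w\cdot\mu=w(\mu+\hat\rho)-\hat\rho$.
\item $*$ is the diagram automorphism that fixes $\La_0$ and equals $-w_0$ on
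$P$.
\end{itemize}
In positive level, each $\widehat W$-orbit contains exactly one dominant
weight, and the stabilizer of that weight is generated by the $s_i$ that fix
it.

\subsection{WZW fusion ring}
The ring $\Fus$ has a $\Z$-basis $\{V_\La:\La\in\hat P^k_+\}$, and we put
$V_\La^*=V_{\La^*}$. A nonzero element with non-negative coefficients is
called \emph{positive}. Define a linear map $\Phi:\Z[\hat P^k]\to\Fus$ by
\[
\Phi(e^\mu)=
\begin{cases}
\operatorname{sgn}(w)\,V_{w\cdot\mu}&\text{if $w\in\widehat W$ and $w\cdot\mu\in\hat P^k_+$},\\
0&\text{if there is no such $w$.}
\end{cases}
\]
Clearly $\Phi(e^{s_i\cdot\mu})=-\Phi(e^\mu)$, and $\Phi$ commutes with $*$. We
use three standard facts; see \cite{Be} and \cite[Chapters 14 and 16]{DMS}.
Characters are evaluated by the rule $e^\lambda(x)=e^{2\pi i(\lambda|x)}$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} The linear map $\beta_k:\Z[P]^W\to\Fus$ given by
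$\beta_k(\chi_\lambda)=\Phi(e^{k\La_0+\lambda})$ is a ring homomorphism (the
Kac--Walton formula).
\item\label{F2} $V_{k\tau\La_0}V_\La=V_{\tau\La}$ for $\tau\in O$.
\item\label{F3} For each $\hat\mu=k\La_0+\mu\in\hat P^k_+$ there is a ring
homomorphism $\qdim_{\hat\mu}:\Fus\to\mathbb C$ with
\[
\qdim_{\hat\mu}\beta_k(\chi)=\chi\Bigl(-\frac{\mu+\rho}{k+\hv}\Bigr),\qquad
\qdim_{\hat\mu}V_{k\tau\La_0}=e^{-2\pi i(\tau\La_0-\La_0|\mu)}.
\]
It turns $*$ into complex conjugation, and for $\mu=0$ it is positive on
every $V_\La$. These homomorphisms are jointly injective, so $\Fus$ has no
nonzero nilpotents.
\end{enumerate}

\subsection{Demazure operators}
For $i\in\hat I$ and $f\in\Z[\hat P]$, let
$D_if=(f-e^{-\alpha_i}s_if)/(1-e^{-\alpha_i})$. Explicitly,
\begin{equation}\label{eq:string}
D_ie^\mu=\sum_{s=0}^{\mu_i}e^{\mu-s\alpha_i}\quad(\mu_i\ge0),\qquad
D_ie^\mu=-\sum_{s=\mu_i+1}^{-1}e^{\mu-s\alpha_i}\quad(\mu_i<0).
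\end{equation}
The element $D_if$ is $s_i$-invariant, and $D_i$ commutes with multiplication
by $s_i$-invariant elements. For a reduced expression
$w=s_{i_1}\cdots s_{i_p}\tau$ with $\tau\in O$, the operator
$D_w=D_{i_1}\cdots D_{i_p}\tau$ depends only on $w$, and
$D_{w^{-1}}=\tau^{-1}D_{i_p}\cdots D_{i_1}$. The operator $D_{w_0}$ has
$W$-invariant values, commutes with $e^{\La_0}$, and sends $e^\lambda$ to
$\chi_\lambda$ for $\lambda\in P_+$. For dominant $\La$, the Demazure module
with extremal weight $w\La$ has character $D_we^\La$. See
\cite[Chapter VIII]{KuB}.

\subsection{$Q$-systems and Kirillov--Reshetikhin modules}
By \cite{Nak,He}, the KR characters satisfy $Q^{(a)}_0=1$ and, for $m\ge1$,
\begin{equation}\label{eq:Q}
\bigl(Q^{(a)}_m\bigr)^2=Q^{(a)}_{m-1}Q^{(a)}_{m+1}
+\prod_{b:\,C_{ab}<0}\ \prod_{p=0}^{-C_{ab}-1}
Q^{(b)}_{\lfloor(C_{ba}m-p)/C_{ab}\rfloor}.
\end{equation}
The \emph{level $k$ restricted $Q$-system} consists of these equations for
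$0\le m\le t_ak$, with the terms $Q^{(a)}_{-1}$ and $Q^{(a)}_{t_ak+1}$ read as
zero. We also recall that $Q^{(a)}_m$ is a non-empty sum of characters
$\chi_\lambda$ with $\lambda\le m\omega_a$ in the dominance order.

For $a\in I$, define $w_a\in\widetilde W$, $u_a\in\widehat W$ and $\tau_a\in O$
by
\[
w_a=T_{t_a\omega_a}w_0=u_a\tau_a .
\]
Then $w_a\La_0=\La_0+t_a\omega_a$ and $w_a^{-1}=w_{a^*}$. Put
\[
J_a=V_{k\tau_a\La_0},\qquad \gamma_a=\tau_a\La_0-\La_0 .
\]
Thus $\gamma_a$ is the zero or minuscule coweight in $t_a\omega_a+Q^\vee$, and
$\tau_a\La_0$ is the weight tabulated as $\hat\tau_a$ in \cite{Lee}.

\begin{lemma}\label{lem:short}
If $t_a=2$, then $a^*=a$, both $u_a$ and $\tau_a$ fix $\La_a$, and $D_{w_a}$
commutes with multiplication by $e^{\La_a}$.
\end{lemma}
\begin{proof}
Here $\g$ has type $B$ or $C$, so $w_0=-1$ and $c_a=1$. Hence $a^*=a$, and
$w_a$ fixes $\La_a=\La_0+\omega_a$. The dominant weights $\tau_a\La_a$ and
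$\La_a$ are then $\widehat W$-conjugate, hence equal. So $u_a$ fixes $\La_a$
too, and $s_a$ does not occur in its reduced expressions.
\end{proof}

The following theorem is known.

\begin{theorem}[\cite{FL1,FL2,CM,Nao}]\label{thm:dem}
Let $m=t_a\ell+j\ge0$ with $0\le j<t_a$. Then $Q^{(a)}_m$ is the
$\g$-character of the Demazure module with extremal weight
$(\ell+j)\La_0+mw_0\omega_a$. Equivalently,
\begin{equation}\label{eq:dem}
e^{(\ell+j)\La_0}\,Q^{(a)}_m=D_{w_0}D_{w_a}\,e^{\ell\La_0+j\La_a}.
\end{equation}
\end{theorem}
The two forms agree because $w_a(\ell\La_0+j\La_a)=(\ell+j)\La_0+m\omega_a$,
and $D_{w_0}D_{w_a}$ is the operator of the longest element of $Ww_a$. For
$j=0$, see \cite[Theorem 2]{FL1} together with \cite{Ch} in classical types,
and \cite[\S3.2]{FL2} together with \cite{Ke} in general. The case $j=1$
occurs only in types $B$ and $C$; see \cite[\S5.1]{CM} and
\cite[Theorem 1.1]{Nao}. For convenience, Appendix \ref{app} also derives it
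from the case $j=0$.

\begin{example}
In type $C_2$ we have $\theta=2\omega_1$ and $w_1=s_0s_2$. Formulas
\eqref{eq:string} and \eqref{eq:dem} give
$Q^{(1)}_{2\ell+j}=\sum_{s=0}^{\ell}\chi_{(j+2s)\omega_1}$.
\end{example}

\section{Symmetry and vanishing in $\Fus$}\label{sec:sym}
\begin{definition}
For negative $m=t_a\ell+j$ with $0\le j<t_a$, define $Q^{(a)}_m\in\Z[P]^W$ by
\eqref{eq:dem}. For all $m\in\Z$, put $Z^{(a)}_m=\beta_k(Q^{(a)}_m)$.
\end{definition}
Applying the diagram automorphism $*$ to \eqref{eq:dem} shows that
$(Z^{(a)}_m)^*=Z^{(a^*)}_m$.

\subsection{Symmetry}
\begin{lemma}\label{lem:adj}
\leavevmode
\begin{enumerate}
\item $\Phi\circ D_i=\Phi$ for every $i\in\hat I$.
\item Let $n\in\Z$, $f\in\Z[\hat P^n]$ and $g\in\Z[\hat P^{k-n}]$. For
$\tau\in O$ and $w\in\widehat W\tau$,
\[
\Phi(f\,D_wg)=V_{k\tau\La_0}\,\Phi(g\,D_{w^{-1}}f).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
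By \eqref{eq:string}, $D_ie^\mu-e^\mu=\pm\sum_se^{\mu-s\alpha_i}$, where $s$
runs over $[1,\mu_i]$ or over $[\mu_i+1,0]$. The shifted action of $s_i$
replaces $s$ by $\mu_i+1-s$, so it preserves this sum. The image of the sum
under $\Phi$ thus equals its own negative, which proves (i).

Since $D_if$ and $D_ig$ are $s_i$-invariant, we have
\[
D_i(f\,D_ig)=(D_if)(D_ig)=D_i(g\,D_if).
\]
So (i) gives $\Phi(f\,D_ig)=\Phi(g\,D_if)$. Using this for each letter of a
reduced expression $w=s_{i_1}\cdots s_{i_p}\tau$, we get
\[
\Phi(f\,D_wg)=\Phi\bigl((\tau g)\,D_{i_p}\cdots D_{i_1}f\bigr)
=\Phi\bigl(\tau(g\,D_{w^{-1}}f)\bigr).
\]
Finally, $\tau$ fixes $\hat\rho$ and permutes the $s_i$ by conjugation. Hence
$\Phi\circ\tau=V_{k\tau\La_0}\Phi$ by \ref{F2}.
\end{proof}

\begin{prop}\label{prop:sym}
For all $a\in I$ and $m\in\Z$, we have $Z^{(a)}_m=J_a\,(Z^{(a)}_{t_ak-m})^*$.
\end{prop}
\begin{proof}
Write $m=t_a\ell+j$ with $0\le j<t_a$, and put $\ell'=k-\ell-j$. Then
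$t_ak-m=t_a\ell'+j$. By Lemma \ref{lem:adj}(i), $\Phi\circ D_{w_0}=\Phi$, and
so $\beta_k(\chi)=\Phi(e^{k\La_0}\chi)$ for $\chi\in\Z[P]^W$. Inserting
\eqref{eq:dem} and dropping $D_{w_0}$, we obtain
\begin{equation}\label{eq:Z}
Z^{(a)}_m=\Phi\bigl(e^{\ell'\La_0}D_{w_a}e^{\ell\La_0+j\La_a}\bigr).
\end{equation}
Apply Lemma \ref{lem:adj}(ii) and then, if $j=1$, Lemma \ref{lem:short}:
\[
Z^{(a)}_m=J_a\,\Phi\bigl(e^{\ell\La_0+j\La_a}D_{w_{a^*}}e^{\ell'\La_0}\bigr)
=J_a\,\Phi\bigl(e^{\ell\La_0}D_{w_{a^*}}e^{\ell'\La_0+j\La_{a^*}}\bigr).
\]
By \eqref{eq:Z} for $a^*$, the last expression is $J_aZ^{(a^*)}_{t_ak-m}$.
\end{proof}

\begin{remark}
The self-adjointness of Demazure operators is classical. For dominant
exponents, Lemma \ref{lem:adj}(ii) is the character form of the symmetry
$K(\lambda,w,\mu)\cong K(\mu,w^{-1},\lambda)$ of Kostant--Kumar modules; see
\cite{Ku,KRV}. Walton \cite{Wa} applied Demazure characters to fusion rules.
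\end{remark}

\subsection{String of zeros}
\begin{lemma}\label{lem:neg}
If $0<n<\hv$, then $Q^{(a)}_{-t_an}=0$.
\end{lemma}
\begin{proof}
Let $\varepsilon=n/\hv\in(0,1)$. For $\mu\in\hat P^{-n}$ the vector
$\mu+\varepsilon\hat\rho$ has level zero, so we may put
$N(\mu)=|\mu+\varepsilon\hat\rho|^2$. This function is $O$-invariant, and
\[
N(\mu-s\alpha_i)-N(\mu)=s\,(s-\mu_i-\varepsilon)\,|\alpha_i|^2
\qquad(i\in\hat I).
\]
The right side is negative for every nonzero $s$ that occurs in
\eqref{eq:string}. Thus $D_i$ never raises the value of $N$ on exponents, and
it lowers it strictly when $\mu_i<0$.

Put $c=\tau_a(0)$, so that
$e^{-n\La_0}Q^{(a)}_{-t_an}=D_{w_0}D_{u_a}e^{-n\La_c}$. The operator $D_c$
occurs on the right: in $D_{w_0}$ if $c\ne0$, and in $D_{u_a}$ if $c=0$, since
then $u_a\La_0=w_a\La_0\ne\La_0$. The operators applied before the first $D_c$
fix $e^{-n\La_c}$, and this $D_c$ lowers $N$ strictly. Therefore every
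exponent $x\in P$ of $Q^{(a)}_{-t_an}$ satisfies
\[
|x+\varepsilon\rho|^2=N(x-n\La_0)<N(-n\La_c)=N(-n\La_0)=|\varepsilon\rho|^2.
\]
No dominant $x$ satisfies this inequality. As $Q^{(a)}_{-t_an}$ is
$W$-invariant, it is zero.
\end{proof}

\begin{prop}\label{prop:zero}
If $t_ak<m<t_a(k+\hv)$, then $Z^{(a)}_m=0$.
\end{prop}
\begin{proof}
If $t_a$ divides $m$, combine Proposition \ref{prop:sym} and Lemma
\ref{lem:neg}. Otherwise $t_a=2$ and $m=2\ell+1$, where at least one of
$\ell,\ell+1$ lies strictly between $k$ and $k+\hv$. Apply $\beta_k$ to
\eqref{eq:Q}. The term $Z^{(a)}_{2\ell}Z^{(a)}_{2\ell+2}$ vanishes. In the
product, a long neighbour $b$ of $a$ contributes
$Z^{(b)}_\ell Z^{(b)}_{\ell+1}=0$, and a short neighbour $b$ contributes
$Z^{(b)}_m$. By induction on the distance from $a$ to a long vertex, we get
$(Z^{(a)}_m)^2=0$, and so $Z^{(a)}_m=0$ by \ref{F3}.
\end{proof}

\begin{remark}
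The proof of Lemma \ref{lem:neg} is a variant of the usual Casimir estimate.
Zeros at negative $m$ were considered for dimensions in \cite[\S5.3]{LeeL}.
The idea of propagating zeros through \eqref{eq:Q} is from
\cite[\S5.1]{Lee}.
\end{remark}

\section{Level $k$ restricted $Q$-systems in $\Fus$}\label{sec:fus}
Lee's theorem \cite[\S4]{Lee} concerns the family
\[
R^{(a)}_m=
\begin{cases}
Z^{(a)}_m&\text{if }0\le m\le t_ak/2,\\
J_a\,(Z^{(a)}_{t_ak-m})^*&\text{if }t_ak/2<m\le t_ak.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\g$ be of classical type. The elements $R^{(a)}_m$ are positive and solve
the level $k$ restricted $Q$-system. Moreover, $R^{(a)}_m=Z^{(a)}_m$ for all
$0\le m\le t_ak$.
\end{theorem}
\begin{proof}
The last assertion is Proposition \ref{prop:sym}. By \ref{F1}, the
$Z^{(a)}_m$ satisfy \eqref{eq:Q} for $m\ge1$. We have $Z^{(a)}_{t_ak+1}=0$ by
Proposition \ref{prop:zero}, and the restricted equation for $m=0$ reads
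$1=1$. So the restricted system holds.

In classical types $t_ac_a\le2$. If $0\le m\le t_ak/2$ and $\chi_\lambda$
occurs in $Q^{(a)}_m$, then $(\lambda|\theta)\le mc_a\le k$. Hence
$\beta_k(\chi_\lambda)$ is a basis element, and $Z^{(a)}_m$ is positive. (This
observation is from \cite{Gl,Lee}.) The remaining $R^{(a)}_m$ are positive
because $*$ and multiplication by $J_a$ permute the basis.
\end{proof}

\section{Level $k$ restricted $Q$-systems in $\mathbb C$}\label{sec:C}
For $\hat\mu=k\La_0+\mu\in\hat P^k_+$, put
$\cD^{(a)}_{m,\hat\mu}=\qdim_{\hat\mu}Z^{(a)}_m$. For $\mu=0$ this number is
real and equals $\cD^{(a)}_m$. The next theorem is proved in \cite[\S5.2]{Lee}
under the hypothesis that $\cD^{(a)}_{m,\hat\mu}\ne0$ for all $a$ and all
$0\le m\le t_ak/2$.

\begin{theorem}\label{thm:complex}
Let $\g$ be of classical type. For every $\hat\mu\in\hat P^k_+$ and $a\in I$:
\begin{enumerate}
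\item $\cD^{(a)}_{m,\hat\mu}=\qdim_{\hat\mu}R^{(a)}_m$ for $0\le m\le t_ak$;
\item $\cD^{(a)}_{m,\hat\mu}=e^{-2\pi i(\gamma_a|\mu)}\,
\overline{\cD^{(a)}_{t_ak-m,\hat\mu}}$ for $0\le m\le t_ak$;
\item $\cD^{(a)}_{m,\hat\mu}=0$ for $t_ak<m<t_a(k+\hv)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply $\qdim_{\hat\mu}$ to Theorem \ref{thm:main} and to Propositions
\ref{prop:sym} and \ref{prop:zero}.
\end{proof}

\begin{corollary}\label{cor:KNS}
Let $\g$ be of classical type. For every $a\in I$:
\begin{enumerate}
\item $\cD^{(a)}_m>0$ for $0\le m\le t_ak$;
\item $\cD^{(a)}_m=\cD^{(a)}_{t_ak-m}$ for $0\le m\le t_ak$;
\item $\cD^{(a)}_m=0$ for $t_ak<m<t_a(k+\hv)$;
\item $\cD^{(a)}_{m-1}<\cD^{(a)}_m$ for $1\le m\le t_ak/2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from Theorem \ref{thm:main} and \ref{F3}. Parts (ii) and
(iii) are the case $\mu=0$ of Theorem \ref{thm:complex}. For (iv) we use
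log-concavity, as Lee does. By (i) and \eqref{eq:Q}, the positive ratios
$r_m=\cD^{(a)}_m/\cD^{(a)}_{m-1}$, $1\le m\le t_ak$, decrease strictly. For
$m\le t_ak/2$ this and (ii) give $r_m>r_{t_ak+1-m}=1/r_m$, so $r_m>1$.
\end{proof}

\section{Periodicity and type $E$}\label{sec:more}
The preceding proofs do not depend on this section. Put
$\sigma_a=e^{-2\pi i(\gamma_a|\rho)}=\pm1$.

\begin{prop}\label{prop:per}
For all $a\in I$ and $m\in\Z$, we have
$Z^{(a)}_{m+t_a(k+\hv)}=\sigma_aJ_aZ^{(a)}_m$.
\end{prop}
\begin{proof}
Expanding the definition of each $D_i$, write $D_{w_0}D_{w_a}$ as a finite sum
$\sum_vf_v\,v$. Here $v\in\widehat W\tau_a$, and $f_v$ lies in the ring
obtained from $\Z[P]$ by inverting $1-e^\alpha$ for all roots $\alpha$ of
$\g$. Then
\[
Q^{(a)}_{t_a\ell+j}=\sum_vf_v\,e^{j(v\La_a-\La_0)}\,e^{\ell(v\La_0-\La_0)},
\qquad v\La_0-\La_0\in\gamma_a+Q^\vee.
\]
Let $\hat\mu=k\La_0+\mu\in\hat P^k_+$ and evaluate at $-(\mu+\rho)/(k+\hv)$.
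No denominator vanishes, since $0<(\mu+\rho|\alpha)<k+\hv$ for all positive
roots $\alpha$. Increasing $\ell$ by $k+\hv$ multiplies every term by
$e^{-2\pi i(\gamma_a|\mu+\rho)}=\sigma_a\qdim_{\hat\mu}J_a$. The claim follows
from \ref{F3}.
\end{proof}

\begin{prop}\label{prop:E}
In type $E$, the element $Z^{(a)}_m$ is positive for $0\le m\le k$.
\end{prop}
\begin{proof}
We use the decomposition theorem for Demazure crystals \cite{LLM,Jo}. On
characters it says that, for dominant $\La,\La'$ and $u\in\widehat W$, the
product $e^{\La'}D_ue^\La$ is a non-empty finite sum of terms $D_ve^{\La''}$
with $v\in\widehat W$ and $\La''$ dominant. By \eqref{eq:Z}, we have
$Z^{(a)}_m=\Phi(e^{(k-m)\La_0}D_{u_a}e^{m\tau_a\La_0})$. By Lemma
\ref{lem:adj}(i), each term contributes $\Phi(D_ve^{\La''})=V_{\La''}$.
\end{proof}

The four assertions of Lee's conjecture \cite[\S3.3]{Lee} are the positivity
of $Z^{(a)}_m$ for $0\le m\le t_ak$ and the identities of Propositions
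\ref{prop:sym}, \ref{prop:zero} and \ref{prop:per} for non-negative indices.
In Sections \ref{sec:fus} and \ref{sec:C}, the restriction to classical types
served only to prove that positivity. We conclude:

\begin{corollary}
Lee's conjecture holds in types $A,B,C,D$ and $E$. Theorems \ref{thm:main} and
\ref{thm:complex} and Corollary \ref{cor:KNS} also hold in types $E_6$, $E_7$
and $E_8$.
\end{corollary}

\appendix
\section{Theorem \ref{thm:dem} for $j=1$}\label{app}
Let $t_a=2$ and $\ell\ge0$. The decompositions in \cite{Ch} show that
$Q^{(a)}_{2\ell+1}$ arises from $Q^{(a)}_{2\ell}$ on replacing each $\chi_\nu$
by $\chi_{\nu+\omega_a}$. We check that formula \eqref{eq:dem} has the same
property.

Let $X$ be the convex hull of the orbit of $\ell\tau_a\La_0$ under
$\langle s_i:i\in\hat I\setminus\{a\}\rangle$. This orbit is obtained from a
dominant weight by subtracting roots $\alpha_i$ with $i\ne a$, so $\mu_a\ge0$
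for $\mu\in X$. By \eqref{eq:string}, the $D_i$ with $i\ne a$ keep exponents
in $X$.

Let $w'$ be the longest element of $\langle s_i:i\in I\setminus\{a\}\rangle$.
By Weyl's character formula, $D_{w'}e^\mu$ is zero or equals
$\pm D_{w'}e^{\mu'}$, where $\mu'$ is one of its exponents and $\mu'_i\ge0$
for $i\in I\setminus\{a\}$. If $\mu\in X$, then $\mu'\in X$, and so
$\mu'\in\ell\La_0+P_+$. Since $u_a$ does not involve $s_a$, there are integers
$n_\nu$ with
\[
D_{w'}D_{w_a}e^{\ell\La_0}=\sum_{\nu\in P_+}n_\nu\,D_{w'}e^{\ell\La_0+\nu}.
\]
Multiply by $e^{j\La_a}$, which commutes with $D_{w'}$ and $D_{w_a}$, and
apply $D_{w_0}=D_{w_0}D_{w'}$. For $j=0,1$ this gives
\[
D_{w_0}D_{w_a}e^{\ell\La_0+j\La_a}
=e^{(\ell+j)\La_0}\sum_{\nu\in P_+}n_\nu\,\chi_{\nu+j\omega_a},
\]
as required.

\end{document}
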